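# Counting the customers who never joined: optimal estimation of patience and lost demand without a model for arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Customers of a multi-server queue balk when the announced delay exceeds their patience, and balking is not recorded. Existing guarantees for estimating patience and lost demand assume Poisson arrivals. We show that no model for arrivals is needed, because random service times act as an experiment. The arrival times may be an arbitrary unknown sequence. Provided a simple observable pattern occurs with positive frequency, order $n$ records determine the patience distribution nonparametrically at rate $n^{-1/3}$. This rate is optimal even if the balking customers are observed. For Lipschitz patience distributions, the number of customers lost at delays up to any fixed level is determined to within order $\sqrt n$. This is optimal even if arrivals are Poisson and all distributions are known. When customers see only the queue length, we give a closed-form root-$n$ estimator with a finite-sample confidence interval.

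## 1. Introduction

How much demand does a service system lose to congestion, if it records only the customers who join? Congestion is caused by demand, so comparing joining rates in busy and quiet periods confounds impatience with changes in the arrival rate. The literature removes this confounding by assuming a model for arrivals.

**Previous results.**

- Daley and Servi [4] and Jones [11] estimate losses and balking probabilities from transactional data under Poisson arrivals.
- Inoue, Ravner and Mandjes [10] prove consistency and asymptotic normality of maximum likelihood for constant-rate Poisson arrivals and a parametric patience law. They raise nonparametric estimation as a direction for further work.
- Bodas, Mandjes and Ravner [2] allow a parametric periodic Poisson rate with known period, together with more general delay announcements. Patience is again parametric.
- Podorojnyi and Ravner [13] treat queue-length information, and Mangre and Wang [12] treat two stations. Both use parametric Poisson models.

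To my knowledge, no consistency theorem is known without a model for arrivals. Nor is the minimax rate for a general patience distribution known, even under Poisson arrivals.

**What is new.** We drop the Poisson, periodicity and parametric assumptions together, and still obtain optimal rates (Theorems 1–3). The bounds are uniform over all arrival sequences and are expressed through a count that can be read from the data. Proposition 4 shows that this count grows linearly for a wide class of arrival processes. As a by-product we prove the relaxation of the stability condition conjectured in [2, §5.2].

The main tool is an exact identity that compares one long service with two shorter ones ending at the same time. It holds for each configuration of unobserved arrivals separately.

**Borrowed ideas.** Service times play the role of an instrument for endogenous selection, as in d'Haultfœuille [3]. We also use inverse probability weighting [9] and predictable debiasing weights [5]. Our rule for choosing those weights follows the idea of Blackwell approachability [1].

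## 2. Model and results

There are $s$ servers, service is first-come-first-served, and the system starts empty. Potential customers arrive at fixed, unknown times
$$0\le t_1\le t_2\le\cdots\to\infty .$$
Ties are processed in index order. Customer $i$ has patience $Y_i\in[0,\infty]$ and service requirement $B_i^*>0$. All these variables are independent, with $P(Y_i\ge y)=S(y)$ and $B_i^*\sim G$. Both $S$ and $G$ are unknown, and $S(y)=1$ for $y\le0$. Random arrival processes independent of $(Y_i,B_i^*)_i$ are covered by conditioning.

A server's *clearing time* is the time at which it will finish the work assigned to it so far. Each joining customer is assigned to the server with the earliest clearing time. Customer $i$ is told the resulting wait $V_i$, and joins if and only if $Y_i\ge V_i$.

The $j$-th joiner has index $i_j$, arrival time $\tau_j$, wait $W_j$ and service time $B_j$. We observe only the *records* $(\tau_j,B_j)$, which determine the $W_j$.

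Fix $0<\delta\le M$ and $0<c\le1/2$. We use the following condition.

> $(\mathrm R_M)$: $S(4M)\ge c$. Also, $G$ has a density $g$ with total variation at most $1/c$ on $\mathbb R$, and $g\ge c$ on $[\delta,4M]$.

For suitable $c$ this covers every patience law with unbounded support, combined with exponential, lognormal, or gamma (shape at least 1) service.

Call joiner $j$ a **probe** if $W_j=0$ and every other server has clearing time later than $\tau_j+4M$. For $s=1$ this just means that $j$ finds the system empty. Put
$$U=\tau_{j+1}-\tau_j,\qquad U'=\tau_{j+2}-\tau_j .$$
A probe is a **witness** (at scale $M$) if
$$B_j\le U,\qquad \delta\le U\le M,\qquad B_{j+1}\le M,\qquad U'\ge U+\delta .$$
Let $\Gamma_n$ be the number of witnesses among joiners $1,\dots,n-2$. It is a function of the first $n$ records.

In Sections 2–5, constants depend only on $(M,\delta,c,s)$, and on $\gamma$ and $\varepsilon$ where these occur. They never depend on the arrival sequence. The notation $\lesssim$ hides such constants.

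**Theorem 1 (patience).**

(a) There is an estimator $\hat S_n$, based on the first $n$ records, such that under $(\mathrm R_M)$ and for every arrival sequence,
$$E\Big[\frac{\Gamma_n}{n}\int_0^M|\hat S_n-S|\Big]\le Cn^{-1/3}.$$

(b) Fix any arrival sequence and any $G$ allowed by $(\mathrm R_M)$. Suppose that both are known and that balking customers are observed too. There is a constant $c'>0$ such that every estimator based on the history up to the $n$-th joiner has $L^1(0,M)$ error at least $c'n^{-1/3}$, with probability at least $1/8$, for some $S$ allowed by $(\mathrm R_M)$.

Thus, when witnesses have positive frequency, we attain the rate of current status data [8], in which every decision is seen.

For a fixed set of times $\mathcal T$, such as all times or all Monday mornings, define the demand
$$A_n=\#\{i\le i_n:\ t_i\in\mathcal T,\ V_i\le M\}.$$
The joiners in this set are observed, so estimating $A_n$ is the same as estimating the number lost. Section 8 explains why a cutoff on $V_i$ is needed.

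**Theorem 2 (lost demand).** Assume $(\mathrm R_{4M})$, and let $S$ be $1/c$-Lipschitz on $(0,4M]$. Fix $\gamma\in(0,1)$ and an integer $n'$ with $n<n'\le n/\gamma$. Let $\Omega_n$ be the observable event that

- at least $\gamma n$ of joiners $1,\dots,n-2$ are witnesses at scale $4M$, and
- at least $\gamma n$ of joiners $n+1,\dots,n'$ are witnesses at scale $M$.

There is an estimator $\hat A_n$, based on the first $n'+n+1$ records, with the following property. For every $\varepsilon>0$ there is $C$ such that, for all $n\ge C$, all $\mathcal T$ and all arrival sequences,
$$P\big(\Omega_n\cap\{|\hat A_n-A_n|>C\sqrt n\}\big)\le\varepsilon .$$
The order $\sqrt n$ cannot be improved, even for Poisson arrivals with the rate, $S$ and $G$ all known.

In the **queue-length model**, a customer who finds $q$ others present joins if and only if $Y_i\ge q$. We assume $S(q)=1$ for $q<s$. Fix $q\ge s$ with $S(q-1)>0$.

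Call joiner $j$ a *$q$-probe* if, just after its service starts, $q$ customers are present and each other service in progress has more than $2M$ time left. In this model $U$ and $U'$ denote the times from that service start to the next two joins. Put
$$\omega(u)=\Big(1-\frac u{2M}\Big)^+ .$$
For $q$-probes define
$$X_j=\mathbf 1\{B_j>2M,\,B_{j+1}\le U\}\,\omega(U)-\mathbf 1\{B_{j+1}>2M,\,B_j\le U\}\,\omega(U'),$$
$$D_j=\mathbf 1\{B_{j+1}>2M,\,B_j\le U\}\,\big(\omega(U)-\omega(U')\big).$$
For other $j$ put $X_j=D_j=0$.

**Theorem 3 (queue-length information).** For every continuous $G$, every arrival sequence and every $n$, with probability at least $1-\alpha$,
$$\Big|\sum_{j\le n}X_j-\frac{S(q)}{S(q-1)}\sum_{j\le n}D_j\Big|\le2\sqrt{n\log(2/\alpha)} .$$

Suppose $\sum_{j\le n}D_j$ grows linearly for each $q=s,\dots,Q$, and $S(Q)>0$. Products of the ratios $\sum X_j/\sum D_j$ then estimate $S(s),\dots,S(Q)$ at rate $n^{-1/2}$. Weighting each joiner by the inverse of its estimated joining probability gives the demand at queue lengths up to $Q$ with error $O_P(\sqrt n)$, by the martingale bound in Step 2 of Section 5.

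**Proposition 4 (the counts grow linearly).** Let $G$ be continuous, with support $[0,\infty)$ and finite mean $EB$. Let the arrival times be random or deterministic. Suppose there are constants $p>0$, $L<\infty$ and $\mu>S(\infty)EB/s$ such that, almost surely,

1. $P(\delta\le t_{i+1}-t_i\le M\mid t_1,\dots,t_i)\ge p$ for all $i$;
2. $\liminf_m m^{-1}\sum_{i<m}\min(t_{i+1}-t_i,L)\ge\mu$.

Then $\liminf_n\Gamma_n/n$ is almost surely at least a positive constant. In the queue-length model, the same holds for $n^{-1}\sum_{j\le n}D_j$ whenever $S(q)>0$.

For suitable $\delta$ and $M$, condition 1 holds for:

- every deterministic sequence with gaps bounded above and away from zero;
- every renewal process;
- every point process whose stochastic intensity lies between two positive constants, including Cox processes with arbitrarily rough, non-periodic rates.

Condition 2 follows from condition 1 when patience is finite, that is, when $S(\infty)=0$. Under the proposition, $P(\Omega_n)\to1$ if $n'$ is a large enough multiple of $n$ and $\gamma$ is small enough.

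## 3. The identity and its consequences

**Lemma 5 (coupling).** Let $0\le q_i\le p_i\le1$ with $p_i>0$, and put $r_i=q_i/p_i$. Let $a^*$ be the first success in independent trials with probabilities $q_i$. In a second experiment, let $a$ be the first success with probabilities $p_i$, and let $b$ be the first success after $a$ with probabilities $q_i$. For bounded $f$ with $f(\infty)=0$,
$$Ef(a^*)=E\big[r_af(a)+(1-r_a)f(b)\big].$$

*Proof.* Generate both experiments from the same independent uniform variables. Given $a<\infty$, the $a$-th uniform is at most $q_a$ with probability $r_a$, independently of $b$. In that case $a^*=a$. Otherwise $a^*=b$. ∎

We now work in the waiting-time model under $(\mathrm R_M)$, which implies $g\le1/c$. Let
$$\mathcal F_j=\sigma(i_1,\dots,i_j,B_1,\dots,B_{j-1}).$$
Being a probe is $\mathcal F_j$-measurable. Given $\mathcal F_j$, the variable $B_j$ and the pairs $(Y_i,B_i^*)_{i>i_j}$ are independent and have their original laws. In particular the $B_j$ are i.i.d.

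For a probe $j$, measure time from $\tau_j$, and let $u_1\le u_2\le\cdots$ be the arrival times of the later potential customers. Put
$$Z=\max(B_j,U)+B_{j+1}.$$
If $B_j=x\le4M$, the offered wait at time $u$ is $(x-u)^+$ until the next join. That joiner is arrival $a$ with probability
$$\nu_a(x)=S(x-u_a)\prod_{i<a}\big(1-S(x-u_i)\big).$$
It takes the same server. If also $Z=z\le4M$, the offered wait is then $(z-u)^+$ until the following join.

A *test* is a bounded measurable function $\phi(x,z,u)$ that vanishes outside
$$\mathcal D=(0,2M]\times(3M,4M]\times[0,2M).$$
Let $T:(-\infty,4M]\to[c,1]$ be a candidate for $S$, and let $v$ be a candidate for $1/g$. Put $r_T=T(Z-U)/T(B_j-U)$. For probes define
$$\xi_j(\phi,T,v)=v(B_j)\,\phi(B_{j+1},B_j,U)-v(B_{j+1})\big[r_T\,\phi(B_j,Z,U)+(1-r_T)\,\phi(B_j,Z,U')\big].\tag{1}$$
For other $j$ put $\xi_j=0$. Terms with $\phi=0$ are read as zero, so $v$ is evaluated only on $(M,4M]$.

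The variable $\xi_j$ is $\mathcal F_{j+2}$-measurable. We therefore apply martingale bounds to even and odd $j$ separately.

**Lemma 6 (identity).**

(a) For every test, $E[\xi_j(\phi,S,1/g)\mid\mathcal F_j]=0$.

(b) Let $j$ be a probe, and let $(x,z,u)$ be any of the three random triples in (1). Given $\mathcal F_j$, the law of $(x-u,z-u)$ restricted to $\{(x,z,u)\in\mathcal D\}$ has a density at most $c^{-4}$, supported in $[-2M,4M]^2$.

*Proof.* (a) In the first term of (1), $B_{j+1}$ is independent of $(B_j,U)$. The factor $1/g$ turns the law of $z=B_j$ into Lebesgue measure. In the second term it does the same for $z=Z$, given $(B_j,U)$. The conditional means of the two terms are therefore
$$\int_0^{2M}\!G(dx)\int_{3M}^{4M}\!dz\;E\,\phi(x,z,u_{a^*})$$
and
$$\int_0^{2M}\!G(dx)\int_{3M}^{4M}\!dz\;E\big[r_a\phi(x,z,u_a)+(1-r_a)\phi(x,z,u_b)\big].$$
Here $a^*,a,b$ are as in Lemma 5, with $p_i=S(x-u_i)$ and $q_i=S(z-u_i)$. That lemma shows that the two expressions are equal.

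(b) All the $p_i$ and $q_i$ are at least $c$. So the density of $(x,z)$ on the event that $a^*$ takes a given value is at most $c^{-2}(1-c)^{a^*-1}$. On the event that $(a,b)$ takes a given value, it is at most $c^{-2}(1-c)^{b-2}$. On each such event, $(x-u,z-u)$ is a translate of $(x,z)$. Sum over the indices. ∎

Next we show that the identity detects a wrong candidate. Let $\chi_j$ be the indicator that $j$ is a probe and $(B_j,Z,U)\in\mathcal D$. For a function $\psi$ on $(-\infty,4M]$, put
$$\Delta_j\psi=\psi(Z-U)-\psi(B_j-U),$$
$$\phi_\psi(x,z,u)=\mathbf 1_{\mathcal D}(x,z,u)\,\omega(u)\,\operatorname{sgn}\big(\psi(z-u)-\psi(x-u)\big).$$
Suppose $\chi_j=1$, and let $e$ be a number that is zero or has the sign of $\Delta_j\psi$. Since $|\phi_\psi|\le\omega$,
$$e\,\big[\phi_\psi(B_j,Z,U)-\phi_\psi(B_j,Z,U')\big]\ge|e|\,\big(\omega(U)-\omega(U')\big)\ge0.\tag{2}$$
This holds on every sample path, so contributions from different arrival patterns cannot cancel.

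Let $w_j=P(j\text{ is a witness}\mid\mathcal F_j)$.

**Lemma 7 (detection).** There is $c_1>0$ such that, for every bounded $\psi$ vanishing on $(-\infty,0]$,
$$E\big[\chi_j\,|\Delta_j\psi|\,(\omega(U)-\omega(U'))\mid\mathcal F_j\big]\ge c_1w_j\int_0^M|\psi| .$$

*Proof.* We may assume that $j$ is a probe. All sums below run over $a$ with $\delta\le u_a\le M$. Put
$$\bar\nu_a=\int_0^{u_a}\nu_a(x)\,G(dx),\qquad \kappa_a(z)=\prod_{i>a:\ u_i<u_a+\delta}\big(1-S(z-u_i)\big).$$
The function $\kappa_a$ is nondecreasing, and a witness has $Z\le2M$. Hence
$$w_j\le\sum_a\bar\nu_a\,\kappa_a(3M).\tag{3}$$

If $U\le M$ and $U'\ge U+\delta$, then $\omega(U)-\omega(U')\ge\delta/(2M)$. Given $B_j\le2M$ and $U\le M$, the density of $Z$ on $(3M,4M]$ is at least $c$. So the expectation in the lemma is at least
$$\frac{c\delta}{2M}\sum_a\kappa_a(3M)\int_{3M}^{4M}\!dz\int_0^{2M}\nu_a(x)\,\big|\psi(z-u_a)-\psi(x-u_a)\big|\,G(dx).$$

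For $x_0\le u_a<x\le u_a+M$, monotonicity of $S$ gives $\nu_a(x)\ge c\,\nu_a(x_0)$. Thus $\nu_a(x)\ge c\,\bar\nu_a$ for such $x$, and also $g(x)\ge c$. Splitting the inner integral at $u_a$ bounds it below by
$$\bar\nu_a\Big[|\psi(z-u_a)|+c^2\int_0^M|\psi(z-u_a)-\psi(y)|\,dy\Big]\ge\bar\nu_a\min(c^2,1/M)\int_0^M|\psi| .$$
The last step is the triangle inequality. Now apply (3). ∎

The last lemma says that no arrival sequence can make positive waits cluster.

**Lemma 8.** For an interval $I\subset(0,M]$, let $N(I)=\#\{j\le n:W_j\in I\}$. Then $N(I)$ is at most a sum of $s$ variables, each stochastically dominated by $\mathrm{Bin}(n,\min(1,C|I|))$.

*Proof.* Condition on $\mathcal F_j$. Suppose the next customer assigned to $j$'s server is potential customer $i$, and that this customer waits $y\in I$. Then $j$'s server clears at $t_i+y$, so $B_j=t_i+y-\tau_j-W_j$.

Call a potential customer *heavy* if $Y\ge2M$ and $B^*>2M$. This has probability $\beta\ge2Mc^2$. Consider a heavy customer $i'$ with $i_j<i'<i$ and $t_{i'}\ge t_i-M$. It is offered a wait of at most $2M$, so it joins another server and occupies that server beyond $t_i+y$. That server receives no further customer before $i$.

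Hence there are fewer than $s$ such heavy customers. Call this event $F_i$. It is independent of $B_j$. The conditional probability that the next wait at $j$'s server lies in $I$ is therefore at most
$$\int_I\sum_{i>i_j}P(F_i\mid\mathcal F_j)\,g(t_i+y-\tau_j-W_j)\,dy .$$

Group the $t_i$ into consecutive intervals of length $M$. Within each group, the probabilities of the $F_i$ sum to at most
$$\sum_{m\ge0}P(\mathrm{Bin}(m,\beta)<s)=s/\beta .$$
The suprema of $g$ over a partition of $\mathbb R$ into intervals of length $M$ sum to at most $1/M+1/c$. So the integral is at most $C|I|$.

Apply this bound successively to the customers of each server. Their indices are stopping times of $(\mathcal F_j)$, and the first customer of each server does not wait. ∎

## 4. Proof of Theorem 1

For an integer $k$, put $h=M/k$. Define cells $I_0=(-\infty,0]$ and $I_a=((a-1)h,ah]$ for $1\le a\le4k$.

On $(M,4M]$, let $\hat g$ be the histogram density of $B_1,\dots,B_n$ on these cells, truncated to $[c,1/c]$. Put $\hat v=1/\hat g$. Let $\bar g$ be the cellwise average of $g$, so that $\int_M^{4M}|g-\bar g|\le h/c$.

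**The estimator.** Take $k=\lceil n^{1/3}\rceil$. Let $\mathcal S$ be the set of nonincreasing, cellwise constant functions with values in $[c,1]$ that equal $1$ on $I_0$. Let $\pi$ range over permutations of $\{0,\dots,4k\}$, viewed as cellwise constant functions. Define
$$\hat S_n\in\arg\min_{T\in\mathcal S}\ \max_\pi\Big|\sum_{j\le n-2}\xi_j(\phi_\pi,T,\hat v)\Big| .$$

Put
$$\Xi(\pi,T)=\sum_{j\le n-2}E[\xi_j(\phi_\pi,T,1/g)\mid\mathcal F_j],$$
$$\mathcal E=\sup_{\pi,T}\Big|\sum_{j\le n-2}\xi_j(\phi_\pi,T,\hat v)-\Xi(\pi,T)\Big| .$$
The conditional expectations are explicit integrals, so they are defined for all $(\pi,T)$ simultaneously. Steps 1 and 2 show that $E\mathcal E\lesssim n^{2/3}$.

**Step 1: the unknown density.** Replacing $\hat v$ by $1/g$ changes every sum by at most a constant times
$$\sum_{j\le n}|g-\bar g|(B_j)\,\mathbf 1\{M<B_j\le4M\}+\sum_{k<a\le4k}H_a\frac{|H_a-EH_a|}{nh},$$
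where $H_a=\#\{j\le n:B_j\in I_a\}$. These counts are binomial with means of order $nh$. By Cauchy–Schwarz, the expectation of the display is $\lesssim nh+k\sqrt{nh}\lesssim n^{2/3}$.

**Step 2: chaining.** For $l\ge0$, classify pairs $(\pi,T)$ by the values, for every cell $a$, of
$$\lfloor2^lT(I_a)\rfloor,\qquad\Big\lfloor\frac{4^l\pi(a)}{4k+1}\Big\rfloor,\qquad\mathbf 1\{\pi(a)>\pi(0)\}.$$
These partitions are nested, and level $l$ has at most $e^{Ck(l+1)}$ classes.

Take $(\pi,T)$ and $(\pi',T')$ in the same class at level $l$. Then $|r_T-r_{T'}|\lesssim2^{-l}$. The tests $\phi_\pi$ and $\phi_{\pi'}$ can differ only when $x-u$ and $z-u$ lie in distinct positive cells that share the second value above. Each cell has at most $(4k+1)4^{-l}$ such partners, so this set of pairs has area $\lesssim4^{-l}$. By Lemma 6(b),
$$E\big[(\xi_j(\phi_\pi,T,1/g)-\xi_j(\phi_{\pi'},T',1/g))^2\mid\mathcal F_j\big]\lesssim4^{-l}.$$

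We use the following consequence of Freedman's inequality [6] and a union bound. Consider $N\ge2$ martingales, each with at most $n$ increments that are bounded by a constant and have conditional variance at most $\sigma^2$. Their largest absolute terminal value has expectation $\lesssim\sigma\sqrt{n\log N}+\log N$.

Choose a representative of each class, and telescope from level $0$ to level $l^*=\lceil\log_2(8n)\rceil$. At level $l^*$, a class determines $\pi$ exactly and $T$ to within $1/n$. The expected supremum of the centred sums is therefore
$$\lesssim1+\sum_{l\le l^*}\Big(2^{-l}\sqrt{nk(l+1)}+k(l+1)\Big)\lesssim\sqrt{nk}+k\log^2(8n)\lesssim n^{2/3}.$$

**Step 3: comparison with the truth.** Let $S_h\in\mathcal S$ equal $S(ah)$ on $I_a$. By monotonicity, $\int_0^{4M}|S_h-S|\le h$. Lemma 6 gives $\max_\pi|\Xi(\pi,S_h)|\lesssim nh$. By the definition of $\hat S_n$,
$$\max_\pi|\Xi(\pi,\hat S_n)|\le2\mathcal E+Cnh .$$

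For any $T\in\mathcal S$, put $\rho=\log(T/S_h)$. Let $\pi$ rank the cells by increasing $\rho$, with ties broken arbitrarily. The difference $r_T-r_{S_h}$ has the sign of $\Delta_j\rho$. Its absolute value is at least $c|\Delta_j\rho|$, because both ratios are at least $c$. By (1), (2), Lemma 7 and $|T-S_h|\le|\rho|$,
$$\Xi(\pi,S_h)-\Xi(\pi,T)\gtrsim\Big(\sum_{j\le n-2}w_j\Big)\int_0^M|T-S_h| .$$

Take $T=\hat S_n$. Since $E|\Gamma_n-\sum_{j\le n-2}w_j|\lesssim\sqrt n$, we obtain $E[\Gamma_n\int_0^M|\hat S_n-S|]\lesssim n^{2/3}$. This proves (a).

**Step 4: the lower bound.** We use Assouad's method [14, §2.7], with a new value of $k$. For $\epsilon\in\{0,1\}^k$ put
$$S_\epsilon(y)=\frac34-\frac{y-\epsilon_a\operatorname{dist}(y,h\mathbb Z)}{4M}\qquad(y\in I_a,\ 1\le a\le k).$$
Extend it by $1/2$ on $(M,4M]$ and by $0$ beyond. These are admissible survival functions, with values in $[1/2,3/4]$ on $(0,M]$. The $L^1$ distance between two of them is $h^2/(16M)$ times the Hamming distance.

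Suppose $\epsilon$ and $\epsilon'$ differ only in coordinate $a$. By the chain rule, the Kullback–Leibler divergence between the laws of the fully observed histories is
$$\lesssim h^2\,E\,\#\{i\le i_n:V_i\in I_a\}\le2h^2\,EN(I_a)\lesssim nh^3 .$$
The last step is Lemma 8. With $k=\lceil Cn^{1/3}\rceil$ and $C$ large, Pinsker's inequality bounds the total variation distance by $1/2$.

Under the uniform prior, any estimate of $\epsilon$ then errs in each coordinate with probability at least $1/4$. So it errs in at least $k/8$ coordinates with probability at least $1/8$. Apply this to the $S_\epsilon$ nearest in $L^1$ to a given estimator. On that event the estimator's error is at least $kh^2/(256M)=h/256$. This proves (b). ∎

## 5. Proof of Theorem 2

We first weight each joiner by the inverse of a pilot estimate of $S$. We then cancel the first-order error using terms $\xi_j$, with tests chosen by feedback.

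Now take $k=\lceil\sqrt n\rceil$, and define $h$, the cells and $\hat v$ as in Section 4. All $O_P$ bounds are meant on $\Omega_n$, and are uniform in the model and the arrival sequence.

**Step 1: pilots.** Apply Theorem 1 at scale $4M$ to the first $n$ records. Let $T$ be a $1/c$-Lipschitz function from $(0,4M]$ to $[c,1]$ that is nearest in $L^1$ to the resulting estimate. Put $T=1$ on $(-\infty,0]$. Then $\|T-S\|_1=O_P(n^{-1/3})$ on $(0,4M]$.

The function $\rho=\log(T/S)$ is bounded and Lipschitz on $(0,4M]$. Hence $\|\rho\|_\infty^2\lesssim\|\rho\|_1$, and so $\|\rho\|_2^2\lesssim\|\rho\|_1^{3/2}$. The histogram has mean squared $L^2$ error $\lesssim h+1/(nh)$. Therefore
$$\int_0^{4M}\rho^2+\int_M^{4M}(\hat v-1/g)^2=O_P(n^{-1/2}).\tag{4}$$
The vector $\boldsymbol\rho=(\rho(ah))_{1\le a\le4k}$ consequently satisfies
$$|\boldsymbol\rho|^2\lesssim k\big(\|\rho\|_2^2+h^2\big)=O_P(1),\tag{5}$$
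where $|\cdot|$ is the Euclidean norm.

By Lemma 8 and a Chernoff bound, there is $C_0$ such that
$$\max_{1\le a\le k}N(I_a)\le C_0nh\tag{6}$$
with probability at least $1-ske^{-nh}$, which tends to $1$. This event is in $\mathcal F_{n+1}$, and we work on it from now on.

**Step 2: the error to be cancelled.** Let
$$\mathcal J=\{j\le n:\tau_j\in\mathcal T,\ W_j\le M\}.$$
Then
$$\sum_{j\in\mathcal J}\frac1{S(W_j)}-A_n=\sum_{i\le i_n}\mathbf 1\{t_i\in\mathcal T,\,V_i\le M\}\Big(\frac{\mathbf 1\{Y_i\ge V_i\}}{S(V_i)}-1\Big).$$
This is a stopped martingale in $i$. Its variance is at most $E\sum_{j\in\mathcal J}S(W_j)^{-2}\le n/c^2$.

Let $\mathbf e(y)\in\mathbb R^{4k}$ be the $a$-th unit vector if $y\in I_a$ with $a\ge1$, and zero if $y\le0$. Define the observed vector
$$d=\sum_{j\in\mathcal J}\frac{\mathbf e(W_j)}{T(W_j)} .$$
We have $1/S=e^\rho/T=(1+\rho)/T+O(\rho^2)$. Rounding the argument of $\rho$ to the grid costs $O(nh)$ in total. By (5) and (6), the quadratic terms then contribute $O_P(nh)$. Thus
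$$A_n=\sum_{j\in\mathcal J}\frac1{T(W_j)}+\langle d,\boldsymbol\rho\rangle+O_P(\sqrt n).\tag{7}$$

**Step 3: feedback.** Put $m=\lceil\gamma n\rceil$ and $\Lambda=C_0/(c^3c_1\gamma)$. Call $j\in\{n+1,\dots,n'\}$ *active* if there are fewer than $m$ witnesses among $n+1,\dots,j-2$. This property is $\mathcal F_j$-measurable. On $\Omega_n$ there are exactly $m$ or $m+1$ active witnesses.

We define vectors $R_j\in\mathbb R^{4k}$, also viewed as cellwise constant functions that vanish on $I_0$. Start from $R_{n+1}=R_{n+2}=0$. For active $j$, put $\phi_j=\phi_{R_j}$ and
$$\ell_j=\chi_j\,\hat v(B_{j+1})\,r_T\,\big[\phi_j(B_j,Z,U)-\phi_j(B_j,Z,U')\big]\,\big(\mathbf e(Z-U)-\mathbf e(B_j-U)\big),$$
$$R_{j+2}=R_j+\mathbf 1\{j\text{ is a witness}\}\,\frac dm-\Lambda\ell_j .$$
For inactive $j$ put $R_{j+2}=R_j$. Then $R_j$ is $\mathcal F_j$-measurable. The increments have bounded Euclidean norm, since $|d|\le n/c$.

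By (2) and Lemma 7, for active $j$,
$$E[\langle R_j,\ell_j\rangle\mid\mathcal F_j]\ge c^2c_1w_j\int_0^M|R_j| .$$
The vector $d$ is supported on cells $1,\dots,k$, so (6) gives
$$\frac{\langle R_j,d\rangle}{m}\le\frac{C_0}{c\gamma}\int_0^M|R_j| .$$
By the choice of $\Lambda$, it follows that $E[\langle R_j,R_{j+2}-R_j\rangle\mid\mathcal F_j]\le0$. Hence
$$E[\,|R_{j+2}|^2\mid\mathcal F_j]\le|R_j|^2+C,$$
and so $|R_{n'+1}|+|R_{n'+2}|=O_P(\sqrt n)$.

On $\Omega_n$, the sum $R_{n'+1}+R_{n'+2}$ equals $d-\Lambda\sum_{\rm active}\ell_j$, up to a possible extra term $d/m$. Cauchy–Schwarz and (5) now give
$$\langle d,\boldsymbol\rho\rangle=\Lambda\sum_{\rm active}\langle\ell_j,\boldsymbol\rho\rangle+O_P(\sqrt n).\tag{8}$$

**Step 4: using the identity.** Since $r_S=r_Te^{-\Delta_j\rho}$, we have $r_T-r_S=r_T\,\Delta_j\rho+O((\Delta_j\rho)^2)$. Substituting into (1) gives
$$\big|\xi_j(\phi_j,T,1/g)-\xi_j(\phi_j,S,1/g)+\langle\ell_j,\boldsymbol\rho\rangle\big|\lesssim\chi_j\big[h+(\Delta_j\rho)^2+(\hat v-1/g)^2(B_{j+1})\big].$$
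Sum over $j$ and take expectations given $\mathcal F_{n+1}$. By Lemma 6(b) and (4), the sum of the right-hand sides is $O_P(\sqrt n)$.

The tests $\phi_j$ are $\mathcal F_j$-measurable. By Lemma 6(a), $\sum_{\rm active}\xi_j(\phi_j,S,1/g)$ is a sum of two martingales with bounded increments, so it is also $O_P(\sqrt n)$. Combining this with (7) and (8),
$$A_n=\sum_{j\in\mathcal J}\frac1{T(W_j)}-\Lambda\sum_{\rm active}\xi_j(\phi_j,T,1/g)+O_P(\sqrt n).\tag{9}$$

**Step 5: removing $g$.** Let $\tilde g$ be the untruncated histogram of $B_{n'+2},\dots,B_{n'+n+1}$. These variables are independent of $\mathcal F_{n'+2}$. Put $\tilde v=2\hat v-\hat v^2\tilde g$, and define
$$\hat A_n=\sum_{j\in\mathcal J}\frac1{T(W_j)}-\Lambda\sum_{\rm active}\xi_j(\phi_j,T,\tilde v).$$

Because (1) is linear in $v$, this differs from the main term of (9) by
$$\sum_{l=n+1}^{n'+1}\beta_l\,(\tilde v-1/g)(B_l).$$
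The coefficients $\beta_l$ are bounded and $\mathcal F_{n'+2}$-measurable, and vanish unless $B_l\in(M,4M]$. We have
$$\tilde v-1/g=-\hat v^2(\tilde g-\bar g)-\hat v^2(\bar g-g)-g(\hat v-1/g)^2 .$$
Taking absolute values, the last two terms contribute $O_P(\sqrt n)$, by $\|\bar g-g\|_1\lesssim h$ and (4).

Given $\mathcal F_{n'+2}$, the first term contributes a centred average of $n$ i.i.d. variables. Its variance is
$$\lesssim\frac1n\sum_{k<a\le4k}h\,(H'_a/h)^2,\qquad H'_a=\#\{n<l\le n'+1:B_l\in I_a\}.$$
Since $E(H'_a)^2\lesssim(nh)^2$, this variance has expectation $\lesssim n$. The upper bound follows.

**Step 6: optimality.** Take $s=1$, exponential service, Poisson arrivals of rate $\lambda<1/EB$, and $S=1/2$ on $(0,\infty)$. Let $\mathcal T=[0,\infty)$, and let $V(t)$ be the offered wait.

Given the records, the balking customers form a Poisson process of intensity $\lambda(1-S(V(t)))$. The unobserved part of $A_n$ is therefore conditionally Poisson, with mean
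$$\frac\lambda2\int_0^{\tau_n}\mathbf 1\{0<V(t)\le M\}\,dt .$$
By the law of large numbers over busy cycles, this mean is of order $n$. Such a Poisson variable puts mass $O(n^{-1/2})$ on each integer. So no estimator has error $o_P(\sqrt n)$. ∎

## 6. Proof of Theorem 3

Let $\mathcal H_j$ be generated by $B_1,\dots,B_{j-1}$ and by all joining decisions up to the start of the $j$-th service. In this model a service time has no effect before that service starts. So, given $\mathcal H_j$, the variables $B_j$, $B_{j+1}$ and the later patience levels are independent and have their original laws.

Let $j$ be a $q$-probe, and put $r=S(q)/S(q-1)$. Then
$$X_j-rD_j=\mathbf 1\{B_j>2M,\,B_{j+1}\le U\}\,\omega(U)-\mathbf 1\{B_{j+1}>2M,\,B_j\le U\}\big[r\,\omega(U)+(1-r)\,\omega(U')\big].$$
Fix $x<2M<z$, and compare the two orders during the next $2M$ time units.

- If $(B_j,B_{j+1})=(z,x)$, nobody departs. Arrivals see $q$ customers until the first join.
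- If $(B_j,B_{j+1})=(x,z)$, the only departure is at time $x$. If nobody has joined by then, later arrivals see $q-1$ customers until the first join, and $q$ customers until the second.

The probability that nobody joins before time $x$ is the same in both orders. Apply Lemma 5 to the arrivals after $x$, with $p_i=S(q-1)$ and $q_i=S(q)$. The first term in the first order and the second term in the second order then have equal means. Since $B_j$ and $B_{j+1}$ are exchangeable,
$$E[X_j-rD_j\mid\mathcal H_j]=0 .$$

Also $|X_j-rD_j|\le1$. This variable is $\mathcal H_{j+2}$-measurable: it vanishes unless $B_j$ or $B_{j+1}$ exceeds $2M$, and in that case service $j+2$ starts after the window has closed.

Apply Hoeffding's lemma to the even and odd sums, and combine them by Cauchy–Schwarz. This gives
$$E\exp\Big(\theta\sum_{j\le n}(X_j-rD_j)\Big)\le e^{\theta^2n}\qquad(\theta\in\mathbb R).$$
Hence $P(|\sum_{j\le n}(X_j-rD_j)|>t)\le2e^{-t^2/(4n)}$, which is the claim. ∎

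## 7. Frequency of witnesses, and stability

### Proof of Proposition 4

**Moderate waits are frequent.** Choose $K\ge s$ with $S(K)EB<s\mu$. Let $\mathcal L_m$ be the set of $i\le m$ who join with $V_i\le K$.

If customer $i+1\le m$ is not in $\mathcal L_m$, then all servers are busy throughout $(t_i,t_{i+1})$. A joiner outside $\mathcal L_m$ has $Y_i\ge K$. Work done cannot exceed work admitted, so
$$s\sum_{i<m}\min(t_{i+1}-t_i,L)-sL|\mathcal L_m|\le\sum_{i\le m}B_i^*\mathbf 1\{Y_i\ge K\}+\sum_{i\in\mathcal L_m}B_i^* .$$
Membership of $i$ in $\mathcal L_m$ is decided before $B_i^*$ is revealed. By the strong law, the right-hand side is $mS(K)EB+|\mathcal L_m|EB+o(m)$. Hence
$$\liminf_m\frac{|\mathcal L_m|}{m}\ge\frac{s\mu-S(K)EB}{sL+EB}>0 .$$

**From a moderate wait to a witness.** Start at a customer with $V_i\le K$. Let $\ell$ be a large constant, and require the next $\ell$ gaps to lie in $[\delta,M]$. Prescribe service times as follows.

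- A customer with a positive offered wait gets $B^*\le\delta/2$. The offered wait then falls by at least $\delta/2$ per arrival, until it reaches zero.
- A customer with zero wait who is not a probe gets $B^*>(\ell+4)M$. This blocks a new server for the rest of the construction, and leaves an offered wait of at most $4M$.
- The first probe and the next customer both get $B^*\le\delta/2$.

The second case occurs at most $s-1$ times. So a probe appears within a bounded number of arrivals, and this fixes $\ell$. That probe is a witness. The whole pattern has conditional probability at least a constant $p_0>0$.

Start a new attempt at the first eligible customer after the previous attempt ends. Attempts have positive frequency, and each succeeds with conditional probability at least $p_0$. By the martingale strong law, the number of witnesses among the first $m$ potential customers is eventually at least a positive constant times $m$. Since $i_n\ge n$, the claim for $\Gamma_n$ follows.

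**The queue-length model.** The same work count shows that a positive fraction of arrivals join when at most $K$ customers are present. Such a customer either starts service at once, or raises the queue length from some $l\in[s,K]$ to $l+1$. Between two rises from $l$ there is a fall to $l$, at which a service starts. So service starts with at most $K$ customers present have positive frequency.

At such a start, condition also on the next arrival time. Require the unrevealed service times of those present to be at most $1$. The offered wait is then at most $K$. The construction above, with $(q+4)M$ in place of $4M$, leads to a customer who takes the last free server while all the others stay busy for more than $(q+4)M$.

If $q=s$, this customer is a $q$-probe. Otherwise, require the next $q-s+1$ arrivals to join, and this service to end within $\delta/2$ after the last of them. The service that starts then belongs to a $q$-probe.

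Call this $q$-probe $j$. Finally require that $B_j\le\delta/2$, that $B_{j+1}>2M$, and that the next arrival joins. Then $D_j\ge\delta/(2M)$.

The pattern has conditional probability bounded below, because $S(q)>0$ and $G$ has full support. Each attempt spans a bounded number of arrivals and service starts. The conclusion follows as before. ∎

### The stability conjecture

For periodic Poisson arrivals, [2] proves that regeneration cycles have finite mean length if $\lambda_{\max}S(\infty)EB<1$. The authors conjecture that $1$ can be replaced by $s$. The same work count proves this, with the average rate in place of the peak rate.

**Proposition 9.** In the waiting-time model, let arrivals be Poisson with a rate of period $1$ and average $\bar\lambda$. If $EB<\infty$ and $\bar\lambda S(\infty)EB<s$, then the time between successive integer times at which the system is empty has finite mean.

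*Proof.* Choose an integer $K$ with $\bar\lambda S(K)EB<s$. Let $N_m$ count the integers $0\le t<m$ with $V(t)\le K+1$. In every other interval $(t,t+1]$, all servers are busy and only customers with $Y\ge K$ join. The inputs in different unit intervals are i.i.d., so
$$s(m-N_m)\le m\bar\lambda S(K)EB+N_m\bar\lambda EB+o(m).$$
These integers therefore have lower density at least some constant $\eta>0$.

At such a time $t$, all customers present will have started service by $t+K+1$. If one of them is still present at $t+K+1+L$, then a service longer than $L$ is in progress at $t+K+1$. The integers $t$ for which this happens have upper density at most $\bar\lambda E[(B+1)\mathbf 1\{B>L\}]$. This is below $\eta/2$ for a large integer $L$.

From each remaining $t$, with probability $e^{-\bar\lambda(K+1+L)}$ nobody arrives and the system is empty at $t+K+1+L$. So regenerations have positive lower density. The cycles are i.i.d., and the strong law forces their mean length to be finite. ∎

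## 8. Scope

Three of the restrictions above cannot simply be dropped.

**Service times must be random.** Suppose they are deterministic. Given any model, use its process of joining times as a new potential arrival process, with $S\equiv1$. This process is trivially independent of the service times. It produces the same records with no lost customers.

**The arrival pattern must carry information.** Take $s=1$, bounded service times and widely spaced arrival epochs. At each epoch, independently, two customers arrive with probability $p$ and one arrives otherwise. Let $S=\sigma$ on $(0,\infty)$. The law of the records depends only on $p\sigma$, so neither $S$ nor demand is identified. In this example $\Gamma_n=0$.

**Demand cannot be recovered at delays nobody accepts.** If $S$ vanishes beyond some level, a large batch fills the system to that level. Its remaining members leave no trace, however many there are. Hence $A_n$ needs a cutoff in general.

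We also retain the assumptions of [2, 10] that patience and service times are i.i.d., independent of each other, and independent of the arrivals.

Theorems 1 and 2 give rates rather than limit laws, and their constants are not optimised. Witnesses may be rare when $s$ is large, and we do not claim that the minimisation defining $\hat S_n$ runs in polynomial time. The estimator of Theorem 3 needs only one pass through the data. Standard martingale facts used above can be found in [7].
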